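\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\un}{\mathbf 1}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Short Proofs of Gradient Estimates]{Short Proofs of Gradient Estimates for Graphs and Quantum Markov Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"unch, Wirth and Zhang proved that a lower bound on the intertwining curvature of a finite graph or a GNS-symmetric quantum Markov semigroup implies the gradient estimate for every operator mean. They also proved that the depolarizing semigroup on $M_n(\IC)$ satisfies these estimates with constant $\frac12+\frac1n$, which intertwining cannot reach. We give short, self-contained proofs of both theorems. For the first, a single identity of Tomita type replaces the calculations with modular groups, and Hansen's dilation argument finishes the proof from the definition of operator monotonicity. For the second, two applications of a scalar Jensen inequality replace the explicit differential calculus, the case distinctions and the reduction to complete graphs.
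\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold, a lower bound on the Ricci curvature can be read off from the rate at which the heat semigroup contracts gradients \cite{BE85}. On a graph or a matrix algebra, a density $\rho$ can multiply a gradient from two sides, and the two products have to be combined by a mean $\Lambda$. This leads to a family of gradient estimates
\begin{equation}\label{eq:GE}
\norm{\partial P_tA}_{\Lambda,\rho}^2\le e^{-2Kt}\norm{\partial A}_{\Lambda,P_t^\dagger\rho}^2,
\end{equation}
denoted by $\GE_\Lambda(K,\infty)$. The arithmetic mean corresponds to Bakry--\'Emery curvature and the logarithmic mean to entropic curvature \cite{EM12,EF18,CM20}.

Building on \cite{CM17,WZ21}, M\"unch, Wirth and Zhang \cite{MWZ24} defined intertwining curvature. Their main theorem says that a lower bound $K$ on this curvature implies $\GE_\Lambda(K,\infty)$ for all operator means, both for graphs and for GNS-symmetric quantum Markov semigroups \cite[Theorems 2.9 and 3.11]{MWZ24}. Its counterpart is \cite[Theorem 3.23]{MWZ24}: the depolarizing semigroup on $M_n(\IC)$ satisfies $\GE_\Lambda(\frac12+\frac1n,\infty)$ for all operator means, although its intertwining curvature is only $\frac12+\frac1{n+1}$. For qubits this yields the optimal modified logarithmic Sobolev inequality and answers a question of Carlen.

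In this article we give simpler proofs of both theorems, with unchanged hypotheses and constants. The proofs use the definitions from \cite{MWZ24} and finite-dimensional linear algebra.

\subsection{Overview of earlier proofs}

The earlier proofs of the main theorem establish the estimate for the two trivial means and then pass to a general mean. This passage is done by the transformer inequality \cite{KA80} in \cite[Section 3]{WZ21}, which treats the tracial case. In \cite{MWZ24} it is done by Donoghue's interpolation theorem \cite{Don67} for graphs, and by operator concavity and the operator Jensen inequality \cite{HP82} for matrix algebras. In the non-tracial case, most of the computation concerns the second trivial mean. It runs through the square root of a $\rho$-dependent modular operator, first in \cite[Lemma 3.4]{MWZ24} and then forwards and backwards in the proof of the theorem. An extension of the intertwining method to general von Neumann algebras is given in \cite{Wir25}.

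We keep this two-step scheme and shorten each step. The modular computations are replaced by the identity $\Delta_\rho=S^\ast S$, in which the anti-linear map $S$ does not depend on $\rho$ (Lemma~\ref{lem:tomita}). This is a bimodule version of the relation that defines Tomita's modular operator; compare the Tomita bimodules of \cite{Wir22}. The quoted theorems are replaced by Lemma~\ref{lem:hansen}, which is proved in a few lines. That lemma and the idea of its proof are due to Hansen \cite{Han80}. Applying such an inequality to modular operators goes back to Petz \cite{Pet85}. The closest recent instance is \cite[Theorem 3.1]{Wir26}, which treats $\ast$-preserving maps on a von Neumann algebra by means of L\"owner's theorem.

For the depolarizing semigroup, concavity in $\rho$ gives the entropic curvature bound $\frac12$ \cite{BGJ22}, and Carlen and Maas obtained $\frac12+\frac1{2n}$ (see the corrected version of \cite{CM20}). The proof of $\frac12+\frac1n$ in \cite{MWZ24} constructs an explicit differential calculus and expands $A$ in an eigenbasis of $\rho$. An orthogonality lemma separates the diagonal part of $A$ from the rest. The diagonal part is handled by computing the intertwining curvature of the complete graph and invoking the main theorem. The rest is split into two further cases and estimated by concavity.

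Our argument for this theorem is different. It also uses concavity, but $A$ is never decomposed. The point is that $\norm{\partial A}_{\Lambda,\rho}^2$ is an integral of $\Lambda$ against a measure whose two marginals agree when $A=A^\ast$. Jensen's inequality then removes $\Lambda$, and what remains can be estimated in an eigenbasis of $A$ instead of $\rho$. This also gives a slightly better dependence on $t$ (Remark~\ref{rmk:sharp}).

\subsection{Plan of the paper}

Section~\ref{sec:graphs} contains Hansen's inequality and the main theorem for graphs (Theorem~\ref{thm:graphs}). In Section~\ref{sec:QMS} we prove the main theorem for quantum Markov semigroups (Theorem~\ref{thm:QMS}) and then the bound for the depolarizing semigroup (Theorem~\ref{thm:depolarizing}).

\section{Gradient estimates for weighted graphs}\label{sec:graphs}

In this section we prove the one operator inequality that we need and apply it to graphs. All Hilbert spaces are complex and finite-dimensional, and inner products are linear in the second argument.

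An \emph{operator mean function} is a continuous map $\Lambda\colon[0,\infty)^2\to[0,\infty)$ with $\Lambda(a,b)=af(b/a)$ for $a,b>0$, where $f\colon(0,\infty)\to(0,\infty)$ is operator monotone and $f(1)=1$. In particular, $\Lambda(a,a)=a$. We extend $f$ to $[0,\infty)$ by $f=\Lambda(1,\cdot\,)$. By continuity, $0\le Z\le Z'$ implies $f(Z)\le f(Z')$ for matrices of any size.

\begin{lemma}[Hansen]\label{lem:hansen}
Let $\Delta_1$, $\Delta_2$ be positive operators on Hilbert spaces $H_1$, $H_2$. If $T\colon H_1\to H_2$ is a contraction with $T^\ast\Delta_2T\le\Delta_1$, then $T^\ast f(\Delta_2)T\le f(\Delta_1)$.
\end{lemma}
\begin{proof}
The map $W\xi=(T\xi,(1-T^\ast T)^{1/2}\xi)$ is an isometry from $H_1$ to $H_2\oplus H_1$. Let $Q=1-WW^\ast$ and $Z=\Delta_2\oplus0$, so that $W^\ast ZW\le\Delta_1$. For $\epsilon>0$, apply $\norm{u+v}^2\le(1+\epsilon)\norm u^2+(1+\epsilon^{-1})\norm v^2$ to $u=Z^{1/2}WW^\ast\zeta$ and $v=Z^{1/2}Q\zeta$ with $\zeta\in H_2\oplus H_1$. This gives
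\[
Z\le Z_\epsilon:=(1+\epsilon)W\Delta_1W^\ast+(1+\epsilon^{-1})QZQ.
\]
Since $Z_\epsilon W=(1+\epsilon)W\Delta_1$, we have $f(Z_\epsilon)W=Wf((1+\epsilon)\Delta_1)$. Using $f(0)\ge0$ and then operator monotonicity, we get
\[
T^\ast f(\Delta_2)T\le W^\ast f(Z)W\le W^\ast f(Z_\epsilon)W=f((1+\epsilon)\Delta_1).
\]
Now let $\epsilon\to0$.
\end{proof}

Let $(X,b,m)$ be a finite weighted graph. Thus $X$ is a finite set, $m\colon X\to(0,\infty)$, and $b\colon X\times X\to[0,\infty)$ is symmetric with zero diagonal. The heat semigroup is $P_t=e^{-tL}$, where $Lu(x)=\frac1{m(x)}\sum_yb(x,y)(u(x)-u(y))$. It is self-adjoint on $\ell^2(X,m)$ and preserves positivity and constants.

Let $F$ be the space of complex functions on $\{(x,y):b(x,y)>0\}$. For $u\colon X\to\IC$, $\xi\in F$ and $\rho\colon X\to[0,\infty)$ put
\begin{align*}
\partial u(x,y)&=u(x)-u(y),&
\vec\Gamma(\xi)(x)&=\frac1{2m(x)}\sum_yb(x,y)\abs{\xi(x,y)}^2,\\
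\cJ\xi(x,y)&=-\overline{\xi(y,x)},&
\norm\xi_{\Lambda,\rho}^2&=\frac12\sum_{x,y}b(x,y)\Lambda(\rho(x),\rho(y))\abs{\xi(x,y)}^2.
\end{align*}
The graph satisfies $\GE_\Lambda(K,\infty)$ if $\norm{\partial P_tu}_{\Lambda,\rho}^2\le e^{-2Kt}\norm{\partial u}_{\Lambda,P_t\rho}^2$ for all such $u$, $\rho$ and all $t\ge0$.

\begin{definition}[{\cite[Definition 2.8]{MWZ24}}]
The graph has \emph{intertwining curvature at least} $K\in\IR$ if some strongly continuous semigroup $(\vec P_t)$ on $F$ satisfies $\vec P_t\partial=\partial P_t$, $\vec P_t\cJ=\cJ\vec P_t$ and $\vec\Gamma(\vec P_t\xi)\le e^{-2Kt}P_t\vec\Gamma(\xi)$ for all $\xi\in F$ and $t\ge0$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.9]{MWZ24}}]\label{thm:graphs}
A finite weighted graph with intertwining curvature at least $K$ satisfies $\GE_\Lambda(K,\infty)$ for all operator mean functions $\Lambda$.
\end{theorem}
\begin{proof}
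By continuity we may assume $\rho>0$, and then $\rho_t:=P_t\rho>0$. Let $F_\rho$ be $F$ with the Hilbert norm $\norm\xi_\rho^2=\sum_x\vec\Gamma(\xi)(x)\rho(x)m(x)$, and let $\Delta_\rho$ be multiplication by $\rho(y)/\rho(x)$. Then
\[
\langle\xi,\Delta_\rho\xi\rangle_\rho=\norm{\cJ\xi}_\rho^2,\qquad
\langle\xi,f(\Delta_\rho)\xi\rangle_\rho=\norm\xi_{\Lambda,\rho}^2.
\]
Summing the curvature inequality against $\rho m$ shows that $T=e^{Kt}\vec P_t$ is a contraction from $F_{\rho_t}$ to $F_\rho$. Hence $\norm{\cJ T\xi}_\rho=\norm{T\cJ\xi}_\rho\le\norm{\cJ\xi}_{\rho_t}$, which means $T^\ast\Delta_\rho T\le\Delta_{\rho_t}$. Lemma~\ref{lem:hansen} gives $\norm{T\xi}_{\Lambda,\rho}\le\norm\xi_{\Lambda,\rho_t}$, and we take $\xi=\partial u$.
\end{proof}

\section{Gradient estimates for quantum Markov semigroups on matrix algebras}\label{sec:QMS}

In this section we show that the same proof works for matrix algebras once $\cJ$ is replaced by a suitable anti-linear map. We first recall the setting of \cite[Section 3]{MWZ24}.

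Let $\tau$ be the normalized trace on $M_n(\IC)$ and fix a positive definite $\sigma$ with $\tau(\sigma)=1$. Write $\sigma_z(A)=\sigma^{iz}A\sigma^{-iz}$ for $z\in\IC$. Let $P_t=e^{-t\cL}$ be a semigroup of unital completely positive maps that is \emph{GNS-symmetric}, meaning $\tau(P_t(A)B\sigma)=\tau(AP_t(B)\sigma)$ for all $A$, $B$. The adjoint $P_t^\dagger$ with respect to $\tau$ is positive and fixes $\sigma$, so it preserves positive definiteness. The carr\'e du champ is
\[
\Gamma(A,B)=\tfrac12\big(\cL(A)^\ast B+A^\ast\cL(B)-\cL(A^\ast B)\big),\qquad\Gamma(A)=\Gamma(A,A).
\]

Let $F$ be a finite-dimensional Hilbert $C^\ast$-bimodule over $M_n(\IC)$. Its $M_n(\IC)$-valued inner product is positive definite and satisfies $(\xi|A\eta B)=(A^\ast\xi|\eta)B$. For positive definite $\rho$, we write $F_\rho$ for $F$ with the scalar inner product
\[
\langle\xi,\eta\rangle_\rho=\tau\big((\xi|\eta)\rho\big).
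\]
A \emph{first-order differential calculus} for $\cL$ consists of such a bimodule $F$, a derivation $\partial\colon M_n(\IC)\to F$, a continuous group $(V_t)$ of isometries\footnote{Isometry on $F_\sigma$ is automatic. Indeed, $\cL$ commutes with $\sigma_t$ by GNS symmetry \cite[Section 2]{CM17}, so (a), (d) and (e) give $(V_t\xi|V_t\eta)=\sigma_t((\xi|\eta))$.} of $F_\sigma$, and an anti-linear map $\cJ$ on $F$ commuting with $(V_t)$, such that
\begin{itemize}
\item[(a)] $V_t(A\xi B)=\sigma_t(A)(V_t\xi)\sigma_t(B)$,
\item[(b)] $\cJ(A\xi B)=\sigma_{-i/2}(B^\ast)(\cJ\xi)\sigma_{-i/2}(A^\ast)$,
\item[(c)] $\langle\cJ\xi,\cJ\eta\rangle_\sigma=\langle\eta,\xi\rangle_\sigma$,
\item[(d)] $V_t\partial A=\partial\sigma_t(A)$ and $\cJ\partial A=\partial\sigma_{-i/2}(A^\ast)$,
\item[(e)] $(\partial A|\partial B)=\Gamma(A,B)$, and the elements $(\partial A)B$ span $F$.
\end{itemize}
We fix any such calculus. The group $(V_t)$ extends to an entire function $z\mapsto V_z$, and (a) persists for complex parameters. For positive definite $\rho$ put
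\[
\Delta_\rho\xi=\rho\sigma^{-1}(V_{-i}\xi)\sigma\rho^{-1},\qquad S=\cJ V_{-i/2}.
\]
The operator $\Delta_\rho$ is called $V_{-i}^\rho$ in \cite{MWZ24}.

\begin{lemma}\label{lem:tomita}
For all $\xi\in F$ and positive definite $\rho$ one has $\langle\xi,\Delta_\rho\xi\rangle_\rho=\norm{S\xi}_\rho^2$.
\end{lemma}
\begin{proof}
Since $\sigma_{-i/2}(\sigma_{-i/2}(A)^\ast)=A^\ast$, properties (a) and (b) give $S(A\xi)=(S\xi)A^\ast$. Since $V_{-i/2}$ is self-adjoint on $F_\sigma$, property (c) gives $\langle\eta,V_{-i}\xi\rangle_\sigma=\langle S\xi,S\eta\rangle_\sigma$. Therefore
\[
\langle\xi,\Delta_\rho\xi\rangle_\rho
=\langle\sigma^{-1}\rho\xi,V_{-i}\xi\rangle_\sigma
=\langle S\xi,(S\xi)\rho\sigma^{-1}\rangle_\sigma
=\norm{S\xi}_\rho^2.\qedhere
\]
\end{proof}

In particular, $\Delta_\rho$ is a positive operator on $F_\rho$, and one can define
\[
\norm\xi_{\Lambda,\rho}^2=\langle\xi,f(\Delta_\rho)\xi\rangle_\rho.
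\]
The semigroup satisfies $\GE_\Lambda(K,\infty)$ if \eqref{eq:GE} holds for all self-adjoint $A$, positive definite $\rho$ and $t\ge0$.

\begin{definition}[{\cite[Definition 3.9]{MWZ24}}]
The semigroup $(P_t)$ has \emph{intertwining curvature at least} $K\in\IR$ if some strongly continuous semigroup $(\vec P_t)$ on $F$ commutes with $\cJ$ and $(V_s)_{s\in\IR}$ and satisfies $\vec P_t\partial=\partial P_t$ and $(\vec P_t\xi|\vec P_t\xi)\le e^{-2Kt}P_t(\xi|\xi)$ for all $\xi\in F$ and $t\ge0$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.11]{MWZ24}}]\label{thm:QMS}
A GNS-symmetric quantum Markov semigroup with intertwining curvature at least $K$ satisfies $\GE_\Lambda(K,\infty)$ for all operator mean functions $\Lambda$. Moreover, \eqref{eq:GE} holds for all $A\in M_n(\IC)$.
\end{theorem}
\begin{proof}
Let $\rho_t=P_t^\dagger\rho$. Applying $\tau(\,\cdot\,\rho)$ to the curvature inequality shows that $T=e^{Kt}\vec P_t$ is a contraction from $F_{\rho_t}$ to $F_\rho$. It commutes with $\cJ$ and, by analytic continuation, with $V_{-i/2}$. Hence
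\[
\norm{ST\xi}_\rho=\norm{TS\xi}_\rho\le\norm{S\xi}_{\rho_t}.
\]
By Lemma~\ref{lem:tomita}, this means $T^\ast\Delta_\rho T\le\Delta_{\rho_t}$. Lemma~\ref{lem:hansen} gives $\norm{T\xi}_{\Lambda,\rho}\le\norm\xi_{\Lambda,\rho_t}$, and we take $\xi=\partial A$.
\end{proof}

\subsection{The depolarizing semigroup}

We now turn to $P_tA=e^{-t}A+(1-e^{-t})\tau(A)\un$. Here $\sigma=\un$, $P_t^\dagger=P_t$ and $\cL A=A-\tau(A)\un$. Properties (a), (d) and (e) give $V_t=\mathrm{id}$, so that $\Delta_\rho\xi=\rho\xi\rho^{-1}$ and $S\partial A=\partial(A^\ast)$.

The only inequality for $\Lambda$ that we need is the scalar Jensen inequality
\begin{equation}\label{eq:jensen}
\sum_{i=1}^kw_i\Lambda(a_i,b_i)\le\Lambda\Big(\sum_{i=1}^kw_ia_i,\sum_{i=1}^kw_ib_i\Big),\qquad w_i\ge0,\quad a_i,b_i>0.
\end{equation}
It expresses the well-known concavity of $f$, and it is the case $\dim H_1=1$ of Lemma~\ref{lem:hansen}. To see this, assume without loss of generality that all $w_i>0$. Take $H_2=\IC^k$ with weights $w_ia_i$, let $T$ be the inclusion of the constant vectors, and put $\Delta_2=\operatorname{diag}(b_i/a_i)$ and $\Delta_1=\sum w_ib_i/\sum w_ia_i$.

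\begin{theorem}[{\cite[Theorem 3.23]{MWZ24}}]\label{thm:depolarizing}
For all operator mean functions $\Lambda$, the estimate $\GE_\Lambda(\frac12+\frac1n,\infty)$ holds for the depolarizing semigroup on $M_n(\IC)$.
\end{theorem}
\begin{proof}
We may assume $n\ge2$, since $\partial=0$ for $n=1$. Let $A$ be self-adjoint with eigenvalues $a_1,\dots,a_n$. Then $\Gamma(A)=\frac12(A^2-2\tau(A)A+\tau(A^2)\un)$ has the eigenvalues $\gamma_j=\frac1{2n}\sum_{k\ne j}(a_j-a_k)^2$. Each summand of $\gamma_j$ appears twice in $\gamma_1+\dots+\gamma_n=n\tau(\Gamma(A))$, so
\begin{equation}\label{eq:count}
\Gamma(A)\le\tfrac n2\,\tau(\Gamma(A))\un.
\end{equation}

Let $\xi=\partial A$ and let $\rho=\sum_p\lambda_pE_p$ be the spectral decomposition of $\rho$. The operator $\Delta_\rho$ multiplies $E_q\xi E_p$ by $\lambda_q/\lambda_p$. Hence
\begin{equation}\label{eq:weights}
\norm\xi_{\Lambda,\rho}^2=\sum_{p,q}w_{pq}\Lambda(\lambda_p,\lambda_q),\qquad
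w_{pq}=\tau\big((\xi|E_q\xi)E_p\big)=\tau\big((E_q\xi|E_q\xi)E_p\big)\ge0.
\end{equation}
The weights add up to $\tau(\Gamma(A))$. Since $S\xi=\xi$, Lemma~\ref{lem:tomita} gives
\[
\sum_{p,q}w_{pq}\lambda_q=\langle\xi,\Delta_\rho\xi\rangle_\rho=\tau(\Gamma(A)\rho)=\sum_{p,q}w_{pq}\lambda_p.
\]
Thus \eqref{eq:jensen} and \eqref{eq:count} yield
\begin{equation}\label{eq:upper}
\norm\xi_{\Lambda,\rho}^2\le\tau(\Gamma(A)\rho)\le\tfrac n2\,\tau(\Gamma(A))\tau(\rho).
\end{equation}

Let $s=e^{-t}$. Formula \eqref{eq:weights} holds for $P_t\rho=\sum_p(s\lambda_p+(1-s)\tau(\rho))E_p$ with the same weights. We apply \eqref{eq:jensen} to each of its terms and then use \eqref{eq:upper}:
\begin{equation}\label{eq:lower}
\norm\xi_{\Lambda,P_t\rho}^2
\ge s\norm\xi_{\Lambda,\rho}^2+(1-s)\tau(\Gamma(A))\tau(\rho)
\ge\Big(\tfrac2n+\big(1-\tfrac2n\big)s\Big)\norm\xi_{\Lambda,\rho}^2.
\end{equation}
The factor in parentheses is at least $s^{1-2/n}$ by the weighted arithmetic--geometric mean inequality. As $\partial P_tA=s\xi$, we conclude that
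\[
\norm{\partial P_tA}_{\Lambda,\rho}^2=s^2\norm\xi_{\Lambda,\rho}^2\le e^{-(1+\frac2n)t}\norm{\partial A}_{\Lambda,P_t\rho}^2.\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:sharp}
The bound \eqref{eq:count} is a form of Samuelson's inequality \cite{Sam68}, and the same double counting is used for complete graphs in \cite[Example 2.13]{MWZ24}. For $n\ge2$, stopping at \eqref{eq:lower} gives the stronger estimate
\[
\norm{\partial P_tA}_{\Lambda,\rho}^2\le\frac{ne^{-2t}}{2+(n-2)e^{-t}}\,\norm{\partial A}_{\Lambda,P_t\rho}^2.
\]
For each $t$, no smaller factor works for all means. Indeed, if $\Lambda(a,b)=a$ and $A$ is a rank-one projection, then \eqref{eq:upper} and \eqref{eq:lower} become equalities in the limit $\rho\to A$.
\end{remark}

\begin{remark}
We also recover the extension to arbitrary $A$ for symmetric $\Lambda$ noted in \cite[Remark 3.24]{MWZ24}. Formula \eqref{eq:weights} holds for every $\xi\in F$, and by (b) and (c), replacing $\xi$ by $\cJ\xi$ transposes $(w_{pq})$. Thus $\norm{\partial(A^\ast)}_{\Lambda,\rho}=\norm{\partial A}_{\Lambda,\rho}$ if $\Lambda$ is symmetric. The parallelogram law then gives $\norm{\partial A}_{\Lambda,\rho}^2=\norm{\partial\operatorname{Re}A}_{\Lambda,\rho}^2+\norm{\partial\operatorname{Im}A}_{\Lambda,\rho}^2$, and the theorem applies to each summand.
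\end{remark}

\end{document}
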